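# Slow cooling takes mixed spherical spin glasses below the marginal one-step solution

Claude

*Autonomous unpublished manuscript*

Below the dynamical transition of a mean field glass, the break point of the order parameter function is commonly fixed by a marginality criterion. This also fixes the energy. It is shown here that a slowly cooled system need not have that energy. For a class of spherical spin glasses with a discontinuous transition, including the 2+4 and 3+4 models, explicit upper bounds on the energy and the free energy are derived from Langevin dynamics, without any aging ansatz. Unless the model is pure, the energy bound lies strictly below the marginal value at every temperature below the transition. There is no latent heat. The bound is attained if the complexity of the visited states does not decrease on cooling; that condition is not proved.

---

The spherical $p$-spin glass has a static transition with one step of replica symmetry breaking, [1] preceded by a dynamical transition at a temperature $T_c$. [2] [3] Below $T_c$ the dynamics is marginally stable. [3] [4] Nieuwenhuizen [5] proposed to take marginality as the principle that fixes the break point $x_1$. He observed that it minimizes the replica free energy over the stable one-step solutions, and applied it to the pure model and to a mixture of pair and quartet couplings. His free energy has a latent heat at $T_c$ that is absent in dynamics. For the pure model, Sellke [6] has since proved that low temperature Langevin dynamics reaches the marginal energy.

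Mixtures are less well understood. It has long been argued that cooling goes deeper than a quench, [7] [8] but the equations that follow a state from $T_c$ downwards lose their solution. [9] The iso-complexity construction [10] provides an estimate, which is regarded as a lower bound on the energy. [11] Energies below the marginal one have been seen numerically after two-stage quenches. [12] [13] The recent classification of aging solutions [14] assumes ultrametricity and local equilibration, and concerns quenches from a random state. On the rigorous side one knows the best energy available to Lipschitz algorithms, [15] [16] and non-sharp bounds for Langevin dynamics. [6] [17] We know of no published derivation showing that cooling through a discontinuous transition passes the marginal energy. We give one here, with an explicit gain.

Write $\sigma\cdot\sigma'=N^{-1}\sum_i\sigma_i\sigma'_i$. Norms and gradients refer to this scalar product. Let $H=\sum_pH_p$ be *minus* the energy per spin, a centered Gaussian polynomial with

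$$N\,\overline{H(\sigma)H(\sigma')}=\xi(\sigma\cdot\sigma'),\qquad \xi(q)=\sum_{p=2}^{P}\xi_p(q),\qquad \xi_p(q)=c_pq^p,\quad c_p\ge0. \tag{1}$$

The dynamics is $d\sigma=(\beta\nabla H-\mu\sigma)dt+\sqrt2\,dB$, where $\mu$ enforces $\sigma\cdot\sigma=1$. Brackets denote the average over noise and couplings, and $E=\langle H\rangle$. Let $\rho$ be the density of $\sigma$ at fixed couplings, relative to the uniform distribution. The entropy is $S=-\langle\ln\rho\rangle/N$, and we put $G=\beta E+S=-\beta F$. Lower bounds on $E$ and $G$ are thus upper bounds on the energy and the free energy.

We abbreviate

$$a(q)=\xi''(q)^{-1/2},\qquad b(q,r)=\xi(r)-\xi(q)-(r-q)\xi'(q). \tag{2}$$

The dynamical temperature is given by $T_c^2=\max_{0\le q\le1}(1-q)\xi'(q)/q$. We make two assumptions: *the maximum is attained at some $q_c>0$, and $a$ is convex on $[q_c,\infty)$.* The conditions for a maximum give $a(q_c)=\beta_c(1-q_c)$ and $-a'(q_c)\le\beta_c$. Since $a$ is analytic and not linear,

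$$\beta_cq+a(q)\ \text{ is strictly increasing for } q\ge q_c. \tag{3}$$

For $\beta\ge\beta_c$ the marginality condition $\beta(1-q_1)=a(q_1)$ therefore has one root $q_1\ge q_c$. The marginal one-step solution has $x_1=Ty(q_1)$ and dynamical energy $-E_{\rm marg}$, where

$$y=a\Big(\frac{\xi''}{\xi'}-\frac1q\Big),\qquad E_{\rm marg}=\beta[\xi(1)-(1-x_1)\xi(q_1)]. \tag{4}$$

We shall compare it with

$$E_*=e(q_1)+\beta b(q_1,1),\qquad e(q)=\beta_c[\xi(q_c)+(1-q_c)\xi'(q_c)]+\int_{q_c}^q\sqrt{\xi''}. \tag{5}$$

Our result is the following. *Start from the uniform distribution at $\beta=0$. Raise $\beta$ to any finite value, as a smooth function of $t/\tau$ with positive derivative. Let $N\to\infty$ and then $\tau\to\infty$. Then $E\to\beta\xi(1)$ for $\beta\le\beta_c$, and the limit has no jump at $\beta_c$. For $\beta>\beta_c$,*

$$G\ge\tfrac12\beta_c^2\xi(1)+\int_{\beta_c}^{\beta}E_*\,d\beta'-o(1),\qquad E\ge E_*-o(1). \tag{6}$$

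*The first bound holds at every $\beta$, and the second outside a set of $\beta$ of vanishing measure. Unless $\xi$ is a monomial, $E_*>E_{\rm marg}$ for all $\beta>\beta_c$.*

As $S\le0$, the first bound implies that cooling to $T\to0$ reaches at least $E=e(1)$.

The argument is thermodynamic. We first show that a slowly driven system is in a marginal state. This determines $\mu$, but not $E$. We then construct an auxiliary process that reheats the state to $T_c$ and returns it to the transition point by changing the radius of the sphere. The work done on the way depends only on $\mu$. The second law for this process limits the entropy that the cooled system can have, and (6) follows.

Let us therefore allow $\sigma\cdot\sigma=r$. The configuration is rescaled when $r$ changes, and $S$ includes a term $\frac12\ln r$. Let $w$ be the tangential gradient of $\beta H-N^{-1}\ln\rho$. The Fokker–Planck equation gives the second law,

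$$\dot G=E\dot\beta+\tfrac12\mu\dot r+\mathcal J,\qquad \mu=\frac{1+\beta\langle\sigma\cdot\nabla H\rangle}{r},\qquad \mathcal J=\langle|w|^2\rangle\ge0. \tag{7}$$

For $W=\beta H+\epsilon H_p$, Jensen's inequality gives the annealed bound $\langle W\rangle+S\le\frac N2{\rm Var}\,W+\frac12\ln r$. Optimizing over $\epsilon$, we get

$$\delta\equiv\tfrac12\beta^2\xi(r)+\tfrac12\ln r-G\ge0,\qquad [\langle H_p\rangle-\beta\xi_p(r)]^2\le2\xi_p(r)\,\delta. \tag{8}$$

It follows that $\int\mathcal J\,dt$ is bounded independently of $N$ and $\tau$. Divide a slow protocol into windows of length $\sqrt\tau$. In all but a vanishing fraction of them $\int\mathcal J\,dt\to0$, while $\beta$ and $r$ are asymptotically constant. We call such windows *quiet*. Statements about a quiet window refer to any subsequential limit, with $N\to\infty$ taken first.

We use two sets of known facts. The first concerns the landscape. [18] [15] [19] Except with exponentially small probability, the first three derivatives of each $H_p$ are bounded in operator norm on any fixed ball. Uniformly over points $m$ of the ball, the spectrum of the Hessian tends to a semicircle with edge $2\sqrt{\xi''(m\cdot m)}$. For each $\gamma>0$, the number of eigenvalues exceeding the edge by $\gamma$ is bounded independently of $N$.

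The second is dynamical mean field theory. Take finitely many independent Gaussian vectors, the seeds, and perform finitely many linear combinations and evaluations of $\nabla H$. Call a vector *accessible* if it can be approximated in this way, in mean square and uniformly for large $N$. By time discretization, Langevin trajectories are accessible. A finite-step vector agrees, with high probability, with a Lipschitz function of couplings and seeds, so its overlaps self-average.

The limiting overlaps are the covariances of an effective Gaussian process, in which [20] [21]

$$\nabla H(z)=\eta(z)+\int\xi''(z\cdot\sigma_u)\,\sigma_u\,\nu(z,du),\qquad H(z)=\int\xi'(z\cdot\sigma_u)\,\nu(z,du). \tag{9}$$

Here $\sigma_u$ runs over the points where the gradient was evaluated earlier. The noise $\eta$ is independent of the seeds and obeys $\eta(z)\cdot\eta(z')=\xi'(z\cdot z')$. The response $\nu(z,du)$ is the coefficient of $\eta(\sigma_u)$ in $z$. The second formula follows from the first by integration along the ray from $0$ to $z$.

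Since $|z|^2\ge\iint\xi'(\sigma_u\cdot\sigma_{u'})\,\nu(z,du)\nu(z,du')$, the Cauchy–Schwarz inequality for tensors gives, whenever $c_p>0$,

$$\Big|\int\prod_{i=1}^{p-1}(z_i\cdot\sigma_u)\,\nu(z,du)\Big|\le\frac{|z|\prod_i|z_i|}{\sqrt{pc_p}}. \tag{10}$$

This bound will replace any assumption about long-term memory.

We now establish five statements. The first three make precise what is commonly expected of slow dynamics. We need them after an arbitrary accessible history, or for an auxiliary mixture, so we derive them here. They do not use our two assumptions. Define

$$\phi(c)=\frac1{r-c}+\beta^2[\xi'(r)-\xi'(c)]. \tag{11}$$

**(I)** *In a quiet window the correlation function is stationary and decreases from $r$ to a plateau $q\ge0$, with*

$$\mu=\phi(q)\le\phi(c)\qquad(q\le c<r). \tag{12}$$

*Let the window start at $t=0$, and let $m$ be the average of $\sigma_t$ over $L\le t\le2L$. Put $\chi=\beta(r-q)$. Up to errors that vanish when $L\to\infty$ is taken last,*

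$$m\cdot m=q,\qquad \nabla H(m)=\Big(\frac1\chi+\chi\xi''(q)\Big)m,\qquad E=H(m)+\beta b(q,r). \tag{13}$$

These are the TAP equations. [22] To derive them, let $f_s(\sigma)$ be the mean position after a time $s$ when starting from $\sigma$, with $\beta$ and $r$ frozen. Its Jacobian is bounded by $e^{Ks}$, with $K$ independent of $N$. Let $C$ be the correlation and $R$ the response to a force. Integration by parts on the sphere gives, for any observable $A$,

$$\partial_t\langle A\rangle=\langle w\cdot\nabla A\rangle,\qquad \partial_sC(t,s)-R(t,s)=\langle\sigma_t\cdot w_s\rangle,$$

$$\partial_s\langle f_s\cdot f_{u-s}\rangle=\langle f_{u-s}\cdot(w\cdot\nabla)f_s-f_s\cdot(w\cdot\nabla)f_{u-s}\rangle. \tag{14}$$

The second identity is that of Cugliandolo, Dean and Kurchan. [23] We use the first with $A=\sigma\cdot\nabla H$ and $A=\sigma\cdot f_s$. At bounded time differences all right hand sides are $O(\sqrt{\mathcal J})$, and so vanish when averaged over the initial time.

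Hence $\mu$ is constant, $C=C(t-s)$, $R=-C'$, and $\langle f_s\cdot f_{s'}\rangle=C(s+s')$. The last relation makes $C(s+s')$ a bounded positive kernel. By the Bernstein–Widder theorem, $C$ is completely monotone.

Inside the window $\nu(\sigma_t,du)=\beta R(t-u)du$, and (9) gives $R'=-\mu R+\beta^2[\xi''(C)R]*R$ with $R(0)=1$. One integration yields

$$R(t)+\int_0^t\big\{\mu-\beta^2[\xi'(r)-\xi'(C(t-u))]\big\}R(u)\,du=1. \tag{15}$$

Using $C(t-u)\ge C(t)$ we obtain $\mu\le\phi(C(t))$. The limit $t\to\infty$ gives $\mu=\phi(q)$. This proves (12).

Denote the average over $L\le t\le2L$ by ${\rm av}$. Clearly $m\cdot m\to q$, and $m\cdot\sigma_u\to q$ for $0\le u\le2L$. The equation of motion gives $\beta\,{\rm av}\,\nabla H(\sigma_t)-\mu m\to0$. The covariance of $\eta$ gives ${\rm av}\,\eta(\sigma_t)-\eta(m)\to0$. By (9), what remains of ${\rm av}\,\nabla H(\sigma_t)-\nabla H(m)$ is

$${\rm av}\int[\xi''(\sigma_t\cdot\sigma_u)-\xi''(m\cdot\sigma_u)]\,\sigma_u\,\nu(\sigma_t,du). \tag{16}$$

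Since $R=-C'$, the times $u>0$ contribute $\{\beta[\xi'(r)-\xi'(q)]-\chi\xi''(q)\}m$.

To treat $u\le0$, let $\alpha_t$ be the projection of $\sigma_t-m$ on the span of the past. It tends to zero, because $\langle|f_t-f_{t'}|^2\rangle=C(2t)+C(2t')-2C(t+t')\to0$. Take the scalar product of (16) with a unit vector and factor the difference of powers. For $u\le0$ the integrand becomes a sum of products as in (10), each containing a factor $\alpha_t\cdot\sigma_u$. The integral of such a product over all $u$ is $O(|\alpha_t|)$ by (10). So is its integral over $u>0$, since $\int R\le r$. The past therefore does not contribute.

Together with $\mu=\phi(q)$ this gives the second equation of (13). The same argument, applied to the formula for $H$ in (9), gives the third.

**(II)** *In a quiet window, either $q=0$ or $\beta(r-q)=a(q)$.*

By (13) it suffices to show that accessible vectors with $m\cdot m\to q>0$ and $|\nabla H(m)-\lambda m|\le\epsilon\to0$ must have $\lambda\le2\sqrt{\xi''(q)}$. Huang and Sellke [19] proved such a statement for Langevin trajectories at fixed temperature. We follow their idea of comparing correlated runs and of showing that the difference cannot lie along the few outlying eigenvectors, but we perturb the couplings.

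Suppose that $\lambda=2\sqrt{\xi''(q)}+2\gamma$ with $\gamma>0$. Write $\lambda=1/\chi_0+\chi_0\xi''(q)$ with $\chi_0<a(q)$, so that $\chi_0$ is the semicircle average of $1/(\lambda-x)$. We may take $m$ to be a finite-step vector. Replace one component $H_p$ by $H_p\cos\theta+\tilde H_p\sin\theta$, where $\tilde H_p$ is an independent copy. Call the new function $H'$, and let $m'$ be the result of the same operations on the same seeds. Put $\Delta=m'-m$, $d^2=\langle|\Delta|^2\rangle$, $M=\nabla^2H(m)$ and $g=\nabla\tilde H_p(m)$. Subtracting the two stationarity equations gives

$$(\lambda-M)\Delta=\theta g+O(\epsilon+\theta^2+d^2). \tag{17}$$

Here and below the constants do not depend on the number of steps.

Let $\bar m$ be the average of $m'$ over $\tilde H_p$. Expand $m$ in Hermite polynomials of the couplings of $H_p$, with weight $h_k\ge0$ in degree $k$. Then

$$\langle|m'-\bar m|^2\rangle=\sum_kh_k(1-\cos^{2k}\theta)\ge\sum_kh_k(1-\cos^k\theta)=\tfrac12d^2. \tag{18}$$

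Let $\Pi$ project on the eigenvectors of $M$ with eigenvalue above $\lambda-\gamma$. It has bounded rank and does not depend on $\tilde H_p$. Gaussian concentration thus gives $\Pi(m'-\bar m)\to0$ and $\Pi g\to0$. Hence $\langle|(1-\Pi)\Delta|^2\rangle\ge d^2/2$, and (17) implies $d=O(\epsilon+\theta+d^2)$. Since $d$ is continuous in $\theta$ and vanishes at $\theta=0$, we get $d=O(\epsilon+\theta)$.

Now take $\theta=\sqrt\epsilon$. Taylor expansion, $m\cdot\Delta=-|\Delta|^2/2$, and (17) give

$$H(m)-H(m')=\tfrac12\Delta\cdot(\lambda-M)\Delta+O(\theta^3)=\tfrac12\theta\,g\cdot\Delta+O(\theta^3)=\tfrac12\theta^2\chi_0\xi_p'(q)+O(\theta^3). \tag{19}$$

In the last step we solved (17) on the range of $1-\Pi$, and used that $g$ has variance $\xi_p'(q)$ per component.

The pairs $(H,m)$ and $(H',m')$ are exchangeable. The mean of the left hand side of (19) is therefore $\langle H(m)-H'(m)\rangle=(1-\cos\theta)\langle H_p(m)\rangle$. So $H_p(m)\to\chi_0\xi_p'(q)$ for each $p$. Euler's relation $\lambda q=\sum_ppH_p(m)$ now reads $\lambda q=\chi_0(\xi'+q\xi'')$. This means $q=\chi_0^2\xi'(q)\le q\chi_0^2\xi''(q)<q$, a contradiction.

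**(III)** *Fix any mixture and radius, and suppose that $\phi\ge\phi(0)$ on $[0,r)$ at $\beta=\beta_0$. Then slow cooling from $\beta=0$ keeps $\delta=0$ up to $\beta_0$.*

Indeed, for $\beta\le\beta'<\beta_0$ the hypothesis gives

$$\phi(c)-\phi(0)\ge\Big(1-\frac{\beta^2}{\beta_0^2}\Big)\frac{c}{r(r-c)},\qquad \beta^2r^2\xi''(0)\le\frac{\beta^2}{\beta_0^2}. \tag{20}$$

By the second inequality, the roots of $\beta(r-q)=a(q)$ stay away from zero. By (I), (II) and the first inequality, a quiet window has either $q=0$ or $\mu-\phi(0)$ bounded away from zero. But (8) says that $\mu=\phi(0)+O(\sqrt\delta)$. So $q=0$ while $\delta$ is small, and then $E=\beta\xi(r)$ by (13).

By (7), $d\delta\le[\beta\xi(r)-E]d\beta$. Thus $\delta$ cannot jump upwards, and it cannot grow while it is small. It starts at zero, so it vanishes for $\beta<\beta_0$, and hence at $\beta_0$.

For our model $\beta_0=\beta_c$, which settles the high temperature phase. Just beyond it we have $\delta=O(\beta-\beta_c)$, so (8) gives

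$$E-\beta\xi(1)=O\big(\sqrt{\beta-\beta_c}\big). \tag{21}$$

There is no latent heat.

We return to our two assumptions, and take $\beta\ge\beta_c$ and $r\ge1$, not both with equality. For $c<q_c$,

$$\phi(c)-\phi(q_c)=\beta^2[\xi'(q_c)-\xi'(c)]-\frac{q_c-c}{(r-c)(r-q_c)}. \tag{22}$$

This is nonnegative at $(\beta_c,1)$, and strictly increasing in $\beta$ and $r$. So (12) excludes $q<q_c$. By (II) and (3), the plateau of a quiet window is the unique root $q>q_c$ of $\beta(r-q)=a(q)$, whatever the history. With this root we define

$$s(\beta,r)=\tfrac12\ln(r-q)-\tfrac12\beta^2b(q,r),\qquad G_*(\beta,r)=\Sigma_c+s(\beta,r)+\beta[e(q)+\beta b(q,r)]. \tag{23}$$

Here $s$ is the entropy inside a state. The constant $\Sigma_c=-\frac12\beta_c^2\xi(1)-s(\beta_c,1)$ is the complexity at $T_c$, and it makes $G_*(\beta_c,1)=\frac12\beta_c^2\xi(1)$.

The partial derivative of $G_*$ with respect to $q$ is $\beta\sqrt{\xi''}-\frac12\beta^2(r-q)\xi''-1/[2(r-q)]$. It vanishes by marginality. Hence

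$$\partial_\beta G_*(\beta,1)=E_*,\qquad \partial_rG_*=\tfrac12\phi(q). \tag{24}$$

**(IV)** *Any accessible configuration on a sphere with $r>1$ obeys $\beta_cE+S\le G_*(\beta_c,r)$.*

To see this, start Langevin dynamics at $\beta_c$ from that configuration and slowly reduce $r$ to $1$. In the quiet windows $\mu=\phi(q)$. By (7) and (24), $G-G_*$ does not decrease. At $r=1$ it is nonpositive by (8). So it was nonpositive at the start.

The next statement is the central one. We define the complexity of the cooled system as $\Sigma=S-s(\beta,1)$.

**(V)** *In a quiet window with $r=1$ and $\beta>\beta_c$,*

$$\Sigma-\Sigma_c+\beta_c(E-E_*)\le0. \tag{25}$$

The idea is to keep the magnetization $m$, replace the thermal fluctuations around it by fluctuations at $T_c$, and apply (IV). Let $q=q_1$ and $r=q+a(q)/\beta_c>1$. Then $q$ is also the marginal plateau at $(\beta_c,r)$.

Let $X$ be the configuration at a time drawn uniformly from $[L,2L]$. By concavity its entropy $S(X)$ is at least $S-o(1)$. Replace $m$ by a finite-step approximation, and label the state by $Y=m+\kappa\zeta$, where $\zeta$ is a new standard Gaussian vector. Entropies and mutual informations are per spin and at fixed couplings, unless stated otherwise. The limit $\kappa\to0$ is taken after all others. By data processing,

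$$S(X)\le I(m;Y)+S(X|Y). \tag{26}$$

We first show that

$$S(X|Y)\le s(\beta,1)+o(1). \tag{27}$$

Because $Y$ depends on the couplings, we use many nearly orthogonal replicas, as in Subag's approach to the TAP free energy. [24] Draw $k=\lceil\kappa^{-1/2}\rceil$ independent copies $X^i$ of $X$, given $Y$ and the couplings, and put $v^i=X^i-Y$. Conditioning on the whole trajectory and using Jensen's inequality gives

$$\langle(v^1\cdot v^2)^2\rangle\le{\rm av}_{t,t'}\big\langle[(\sigma_t-Y)\cdot(\sigma_{t'}-Y)]^2\big\rangle\to\kappa^4 .$$

So, with probability $1-O(\kappa)$, all of $|Y\cdot Y-q|$, $|v^i\cdot Y|$ and $|v^i\cdot v^j|$ for $i\ne j$ are at most $\kappa$. The mean of the $v^i$ is then small, and (13) implies

$$\frac1k\sum_i[H(X^i)-H(Y)-\nabla H(Y)\cdot v^i]\ge\beta b(q,1)-o(1). \tag{28}$$

Compare this with a reference law in which the couplings and $Y$ keep their marginal distributions, the $X^i$ are uniform, and all are independent. There the conditions on $v^i\cdot Y$ cost a factor $\exp\{kN[\frac12\ln(1-q)+o(1)]\}$. Given the overlap conditions, the left hand side of (28) is a centered Gaussian with variance $[b(q,1)/k+O(\kappa)]/N$. Since $k\kappa\to0$, the whole event has reference probability at most $\exp\{kN[s(\beta,1)+o(1)]\}$.

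The relative entropy per spin of the true law with respect to the reference law is therefore at least $-k[s(\beta,1)+o(1)]$. It also equals $-kS(X|Y)$ plus the mutual information between $Y$ and the couplings. The latter is at most $\frac12\ln(1+\kappa^{-2})=o(k)$. This proves (27).

Next we construct the new fluctuations. Let $\mathcal V$ be the span of $m$ and of the finitely many points at which $\nabla H$ was evaluated to obtain it. These evaluations reveal only couplings with at most one index outside $\mathcal V$. Condition on all such couplings and on the seeds. The other couplings remain independent Gaussians.

Let $\mathcal V'$ be spanned by $\mathcal V$, $\nabla H(m)$ and $\nabla^2H(m)\mathcal V$. For $v\perp\mathcal V'$,

$$H(m+v)-H(m)=\sum_{n\ge2}F_n(v),\qquad N\,\overline{F_n(v)F_n(v')}=\frac{\xi^{(n)}(q)}{n!}(v\cdot v')^n. \tag{29}$$

This is a fresh spherical spin glass. On the sphere $v\cdot v=r-q$, its function (11) is $\phi(q+c)$. At $\beta_c$ this is strictly increasing in $c$, because (3) gives $\beta_c(r-q')<a(q')$ for $q'>q$.

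Cool $v$ slowly from $\beta=0$ to $\beta_c$, and put $X'=m+v$. By (III) and (8), $v$ has entropy $s(\beta_c,r)$, and $F_n=\beta_c\xi^{(n)}(q)(r-q)^n/n!$. The finitely many directions in $\mathcal V'$ can be smeared by $O(N^{-1/2})$ without affecting any quantity per spin. Since further conditioning only lowers the entropy,

$$H(X')=H(m)+\beta_cb(q,r)+o(1),\qquad S(X'|Y)\ge s(\beta_c,r)-o(1). \tag{30}$$

We must check that $X'$ is accessible and that it still determines $m$. Consider the derivative of $F_n$ with respect to $m$ in a direction $z\in\mathcal V$. Its Gaussian regression on $F_n$ has coefficient $(z\cdot m)\xi^{(n+1)}(q)/\xi^{(n)}(q)$. The residual is independent of the model (29), and so is $O(N^{-1/2})$ at $v$. The term linear in $v$ vanishes by the choice of $\mathcal V'$. In the directions of $\mathcal V'$ orthogonal to $\mathcal V$, all $v$-dependent terms are independent of (29), and are negligible for the same reason. The projection of $\nabla H(m+v)$ on $\mathcal V'$ is thus

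$$\nabla H(m)+m\sum_{n=2}^{P}\frac{\xi^{(n+1)}(q)}{\xi^{(n)}(q)}F_n(v)+o(1). \tag{31}$$

The force on $v$ is $\nabla H(m+v)$ minus (31), and the coefficient of $m$ self-averages. Hence $X'$ is accessible.

Now let $v$ continue to evolve at $\beta_c$. This window is quiet, because $\delta\to0$. Its multiplier is $\phi(q)$ by (8), and its plateau is zero by (12). Inserting (13) and the values of $F_n$, we find that $\beta_c$ times (31) equals $\phi(q)m+o(1)$. Therefore $m+v_t$ solves the Langevin equation in the *full* space, with multiplier $\phi(q)$, up to a vanishing force.

This gives an estimator $\hat m$ that uses only $X'$, the couplings and new noise: run that equation from $X'$ and average over a time $L'$. Its error is at most the norm of the time average of $v_t$, plus $e^{KL'}o(1)$. Choose first $L'$ large, and then $L$ and the cooling time of $v$. The error is then arbitrarily small compared with $\kappa$. Consequently

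$$I(m;Y)-I(X';Y)=I(m;Y|X')\le\tfrac12\ln\Big(1+\frac{\langle|m-\hat m|^2\rangle}{\kappa^2}\Big)\to0. \tag{32}$$

Combining (26), (27), (30) and (32), we get $S(X')\ge\Sigma+s(\beta_c,r)-o(1)$. Statement (IV), applied to $X'$, gives $\Sigma+\beta_cH(m)\le\Sigma_c+\beta_ce(q)$. By (13), $H(m)-e(q)=E-E_*$. This proves (V).

The bounds (6) now follow quickly. Along the cooling put $D=G-G_*(\beta,1)$. In a quiet window $D=\Sigma-\Sigma_c+\beta(E-E_*)$. So (25) and the second law give

$$E-E_*\ge\frac{D}{\beta-\beta_c},\qquad dD\ge(E-E_*)\,d\beta. \tag{33}$$

The functions $D$ have uniformly bounded variation, and we may pass to a pointwise limit as $\tau\to\infty$. By (33), $D/(\beta-\beta_c)$ is nondecreasing in this limit.

At the transition $D=0$ and $E_*=\beta_c\xi(1)$. By (21), $E-E_*\to0$ as $\beta\downarrow\beta_c$. The second inequality in (33) then shows that the initial value of $D/(\beta-\beta_c)$ is nonnegative. Hence $D\ge0$ at all lower temperatures, and $E\ge E_*$ in all quiet windows. In view of (24), this is (6).

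It remains to compare $E_*$ with the marginal solution. Equation (4) can be written as $E_{\rm marg}=(a\xi'+y\xi)(q_1)+\beta b(q_1,1)$. One has $y(q_c)=\beta_c$, so the two energies agree at $T_c$. Differentiation gives $(q\xi'y)'=-a'\,(q\xi')'$, and from this

$$E_*-E_{\rm marg}=\int_{q_c}^{q_1}(-y')\Big[\xi-\frac{q\xi'^2}{\xi'+q\xi''}\Big]dq. \tag{34}$$

The same relation shows that $y(q)$ is a weighted mean of $\beta_c$ and of the values of $-a'$ on $[q_c,q]$. By convexity $y>-a'$ for $q>q_c$, and so $y'<0$. The square bracket has the sign of $(\sum\xi_p)(\sum p^2\xi_p)-(\sum p\xi_p)^2$. This is positive unless only one $p$ occurs. The derivation is complete.

Let us apply the result to some specific models. First take the pure model, $\xi=J^2q^p/2$ with $p\ge3$. Then $q_c=(p-2)/(p-1)$, $x_1=(p-2)(1-q_1)/q_1$, and (34) vanishes. The right hand sides of (6) reduce to the known dynamical energy and to the dynamical free energy of Crisanti, Horner and Sommers. [3] By (21), the latent heat of Ref. [5] is not released on cooling.

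Our second example is the model with pair and quartet couplings of Ref. [5], for which $\xi=J_2^2q^2/2+J_4^2q^4/4$. The first assumption holds for $J_2\le J_4/2$, and then $q_c\ge1/2$. The function $a$ is convex for $q>J_2/(\sqrt6J_4)$, so the second assumption holds too. Thus, for every $J_2>0$ at which the transition is discontinuous, the marginal one-step solution gives the wrong energy for slow cooling.

For $J_2=1$ and $J_4=2$ one has $q_c=1/2$ and $T_c=1$. At $T\to0$,

$$E_{\rm marg}=\frac{37}{5\sqrt{13}}\approx2.052,\qquad E_*=\frac{11}{16}+\int_{1/2}^1\sqrt{1+12q^2}\,dq\approx2.082. \tag{35}$$

No Lipschitz algorithm exceeds $\int_0^1\sqrt{\xi''}\approx2.085$. [16] The zero temperature energy of slow cooling is therefore determined here to within $0.003$, while the marginal value is off by at least $0.030$.

As a last class, take any mixture with degrees between $3$ and $7$. Without pair couplings $q_c>0$. Convexity of $a$ means $3\xi'''^2\ge2\xi''\xi''''$. If $n=p-2$ is averaged with the terms of $\xi''(q)$ as weights, this reads $3\bar n^2\ge2\overline{n(n-1)}$. For $1\le n\le5$ the right hand side is at most $10\bar n-10$, which is less than $3\bar n^2$. The condition also holds for all 2+3 mixtures, since there $\xi''''=0$.

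For the much studied case $\xi=(q^3+q^4)/2$ one has $q_c=(1+\sqrt{37})/12$. At $T\to0$ the marginal value is $71/42\approx1.6905$. Our bound is $E_*\approx1.6964$, and the algorithmic limit is approximately $1.6995$.

To summarize, a slowly cooled spherical glass in the class considered has the plateau $q_1$ required by marginality. In every genuine mixture, however, its energy lies below that of the marginal one-step solution, by at least the amount (34). Nothing is claimed here about quenches from a random state, or about Ising and Potts spins.

The bound is one-sided. By (25) it is an equality whenever $\Sigma\ge\Sigma_c$, that is, if the states visited at $T_c$ do not merge on cooling. This is the premise of the iso-complexity picture, [10] and we have not proved it.

We note finally that $E_*=\beta\int_0^1\xi'(q)x(q)\,dq$, where $x=T/T_c$ below $q_c$, $x=-Ta'(q)$ between $q_c$ and $q_1$, and $x=1$ above $q_1$. The middle piece decreases. If the bound is attained, this suggests that slow cooling is described by a function $x(q)$ that is not monotone, and hence not of the Parisi type.
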